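\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title{A Short Proof of Drift Orbits Along\\ Normally Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capi\'nski, Gonzalez, Marco and Mireles James gave criteria for diffusion in a priori chaotic symplectic maps, and verified them by computer for a standard map coupled to a rotator. We give short proofs of both results. For the criteria, the shadowing theorem for scattering maps is replaced by an observation about open sets. For the coupled standard map we use only calculus in one variable, with no computer, no invariant manifolds and no recurrence. This argument also gives a larger range of actions and a drift time of order $1/\eps$.
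\end{abstract}

\section{Introduction}

A quantity conserved by a Hamiltonian system changes slowly when the system is perturbed. Since the example of Arnold \cite{Ar} it has been known that the small changes can add up to an amount independent of the size of the perturbation. The phenomenon is most accessible in \emph{a priori chaotic} systems, where the unperturbed map already has a normally hyperbolic manifold with transverse homoclinic orbits. In that class drift is known for generic perturbations under a twist condition \cite{GT}, but a given perturbation requires a separate argument. A test case is the family on $\R^2\times\T^2$, $\T=\R/2\pi\Z$, given by
\begin{equation}\label{eq:example}
f_\eps(x,y,\theta,I)=(x+\bar y,\ \bar y,\ \theta+\bar I,\ \bar I),\qquad
\begin{aligned}
\bar y&=y+4\sin x+\eps\cos x\sin\theta,\\
\bar I&=I+\eps\sin x\cos\theta .
\end{aligned}
\end{equation}

Capi\'nski, Gonzalez, Marco and Mireles James \cite[Theorems 12, 19--21]{CGMM} showed that an inequality along finite pieces of unperturbed homoclinic orbits forces drift. Their proof builds pseudo-orbits of the perturbed scattering maps, uses the fact that these maps are symplectic \cite{DLS}, and concludes with the shadowing theorem of Gidea, de la Llave and Seara \cite{GLS}. They then used interval arithmetic to enclose invariant manifolds, a homoclinic orbit and two families of rectangles for \eqref{eq:example}. This gave orbits whose action follows any finite sequence in $[\frac15,\pi-\frac1{10}]$ up to $O(\eps)$ \cite[Theorem 25]{CGMM}.

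We prove all five theorems, by two arguments which can be read independently.

The four criteria are contained in Theorem \ref{th:main}. We follow the set of points whose stable fibres are met by the orbit of a given open set. This set is open, and homoclinic excursions from its recurrent points end inside it (Lemma \ref{lem:open}). Since each excursion is chosen only after the previous one has been realized, there is no prescribed pseudo-orbit to shadow, and no symplectic or measure-theoretic property of scattering maps is needed. We quote only the classical persistence theorem and Poincar\'e recurrence. The idea of combining recurrence with the inclination lemma is due to \cite{GLS}. Our use of it is modelled on Arnold's obstruction argument \cite{Ar,Sab} and on Brin's proof that accessibility and recurrence imply transitivity \cite{Br}. The three-term formula for the change of action is that of \cite{CGMM}.

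The result on \eqref{eq:example} is contained in Theorem \ref{th:example}. We keep $x$ modulo $2\pi$ within $0.3$ of a sequence made of words $0,\dots,0,1,-1$. An explicit identity shows that each word changes a corrected action in a direction which we select by choosing the number of zeros. Coding of this kind comes from the anti-integrable limit \cite{AA}, near which Easton, Meiss and Roberts \cite{EMR} used it to produce drift. Propagating discs that satisfy cone conditions, in order to obtain drift in time $O(1/\eps)$ and infinite itineraries, is the method of Capi\'nski and Gidea \cite{CG}, who verify its hypotheses by computer in a three-body problem. What we add is a choice of three intervals and the identity \eqref{eq:H}, which together reduce the verification for \eqref{eq:example} to a few lines.

Section \ref{sec:prel} recalls normal hyperbolicity and proves the lemma on open sets. Section \ref{sec:main} proves the criteria and Section \ref{sec:example} treats the example. The Appendix proves the form of the inclination lemma that we use.

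\section{Preliminaries}\label{sec:prel}

Let $X=\R^{2d}\times\T^2$, with coordinates $(u,s,I,\theta)$, Euclidean distance, and symplectic form $\omega=du\wedge ds+dI\wedge d\theta$. As in \cite{CGMM}, let $f_\eps=f_0+\eps g$ be smooth symplectic diffeomorphisms of $X$ such that $f_0$ preserves $I$ and $\Lambda_0=\{0\}\times\T^2$ is a normally hyperbolic invariant manifold of $f_0$. With $G$ the $I$-component of $g$, we have
\begin{equation}\label{eq:step}
I\circ f_\eps=I+\eps G .
\end{equation}
In Sections \ref{sec:prel} and \ref{sec:main}, values of $I$ are represented in $(-\pi,\pi]$.

\subsection{Normally hyperbolic invariant manifolds}

Normal hyperbolicity means that there are an invariant splitting $E^u\oplus E^s\oplus T\Lambda_0$ and rates $0<\lambda_0<\mu^{-1}<1$ such that, for $k\ge0$, the norms of $Df_0^k|_{E^s}$ and $Df_0^{-k}|_{E^u}$ are $O(\lambda_0^k)$ and those of $Df_0^{\pm k}|_{T\Lambda_0}$ are $O(\mu^k)$. Fix $\nu\in(\lambda_0,\mu^{-1})$.

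\begin{theorem}[\cite{Fe,HPS}]\label{th:nhim}
There are $K,r_0>0$ such that the following holds for small $\eps$.
\begin{enumerate}
\item The map $f_\eps$ has a normally hyperbolic invariant manifold $\Lambda_\eps$. This manifold and its local stable manifold depend continuously on $\eps$ in the $C^1$ topology. In an adapted metric the splitting over $\Lambda_\eps$ satisfies
\begin{equation}\label{eq:rates}
\|Df_\eps|_{E^s}\|<\nu,\qquad \|Df_\eps^{-1}|_{E^u\oplus T\Lambda_\eps}\|<\nu^{-1}.
\end{equation}
\item The local stable manifold is the disjoint union of an invariant family of fibres $W^s_\loc(z)$, $z\in\Lambda_\eps$. Each is a $C^1$ graph over a disc in $E^s_z$, tangent to $E^s_z$ at $z$, and depends continuously on $(\eps,z)$ in the $C^1$ topology.
\item If $p\in W^s_\loc(z)$, then $\|f_\eps^np-f_\eps^nz\|\le K\nu^n$ for all $n\ge0$. Conversely, these inequalities with $r_0$ in place of $K$ imply $p\in W^s_\loc(z)$.
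\end{enumerate}
The same holds for the unstable objects, with $f_\eps^{-1}$ in place of $f_\eps$.
\end{theorem}

The global fibres $W^{s}(z)$, $W^u(z)$ and manifolds $W^{s}(\Lambda_\eps)$, $W^u(\Lambda_\eps)$ are obtained by iteration. The torus $\Lambda_\eps$ is a graph over $\Lambda_0$, and we identify the two through $(I,\theta)$. We call $z\in\Lambda_\eps$ \emph{recurrent} if it is a limit point of both its forward and its backward orbit. Since $f_\eps$ preserves the area form $\omega|_{\Lambda_\eps}$, recurrent points are dense by Poincar\'e's theorem.

For the rest of this section we fix a small $\eps$ and omit it from the notation. The next statement is a weak form of the inclination lemma \cite{CW,Sab}. It is proved in the Appendix.

\begin{lemma}\label{lem:incl}
Let $z\in\Lambda$ be recurrent, and let $D$ be a $C^1$ disc of dimension $\dim E^s$, transverse to $W^u(\Lambda)$ at a point $x\in W^u(z)$. Then $W^s(z)$ lies in the closure of $\bigcup_{n\ge0}f^{-n}(D)$.
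\end{lemma}

\subsection{Homoclinic links and open sets}

\begin{definition}
A \emph{link} from $z\in\Lambda$ to $z'\in\Lambda$ is a pair $(x,m)$, with $m\ge0$ and $x\in W^u(z)\cap W^s(f^{-m}z')$, such that at $x$ the first fibre is transverse to $W^s(\Lambda)$ and the second is transverse to $W^u(\Lambda)$.
\end{definition}

For an open set $V\subset X$ put
\[
E(V)=\{z\in\Lambda:\ W^s(z)\text{ meets }f^t(V)\text{ for some }t\in\Z\}.
\]
This set is invariant under $f^{\pm1}$. It is open in $\Lambda$ because the fibres vary continuously.

\begin{lemma}\label{lem:open}
Let $z\in E(V)$ be recurrent.
\begin{enumerate}
\item If there is a link from $z$ to $z'$, then $z'\in E(V)$.
\item If $B\subset X$ is an open neighbourhood of $z$, then $z\in E(V\cap f^{-n}B)$ for arbitrarily large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x,m)$ be the link and $D$ a disc around $x$ in its stable fibre. The open invariant set $\bigcup_{t\in\Z}f^t(V)$ meets $W^s(z)$. By Lemma \ref{lem:incl} it meets some $f^{-n}(D)$, and so it meets $f^m(D)\subset W^s(z')$.

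For the second claim take $p\in V$ with $f^tp\in W^s(z)$. As $z$ is recurrent, $f^np\in B$ for arbitrarily large $n$. For these $n$ the same point $p$ shows that $z\in E(V\cap f^{-n}B)$.
\end{proof}

\section{Main results}\label{sec:main}

Let $U$ be a neighbourhood of $\Lambda_0$. For the map $f_0$, let $W^s(z,U)$ consist of the points of $W^s(z)$ whose forward orbit stays in $U$, and define $W^u(z,U)$ likewise with backward orbits. Let $L_g,C>0$ and $\lambda\in(0,1)$ be such that
\begin{equation}\label{eq:constants}
|G(p)-G(z)|\le L_g\|p-z\|,\qquad \|f_0^np-f_0^nz\|\le C\lambda^{|n|}
\end{equation}
whenever $z\in\Lambda_0$ and either $p\in W^s(z,U)$, $n\ge0$, or $p\in W^u(z,U)$, $n\le0$.

\begin{definition}
A \emph{strip} is a relatively open subset $S$ of $\Lambda_0\cap\{0\le I\le1\}$ on which $I$ takes every value in $[0,1]$. It is \emph{rising} if every $z\in\overline S$ has an $f_0$-link $(x,m)$ to some $z'\in S$ with $x\in W^u(z,U)$, $f_0^mx\in W^s(z',U)$ and
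\begin{equation}\label{eq:key}
\sum_{j=0}^{m-1}G(f_0^jx)>\frac{1+\lambda}{1-\lambda}L_gC .
\end{equation}
It is \emph{falling} if the same holds with $-G$ in place of $G$.
\end{definition}

\begin{theorem}\label{th:main}
Assume \eqref{eq:constants}.
\begin{enumerate}
\item If there is a rising strip, then for all small $\eps>0$ there are $p\in X$ and $n>0$ with $I(f_\eps^np)-I(p)>1$.
\item If there is a falling strip, the same holds with $I(p)-I(f_\eps^np)>1$.
\item Let $S^+$ be rising and $S^-$ falling, and suppose that every point of $\overline{S^\pm}$ has an $f_0$-iterate in $S^\mp$. Then there is $M>0$ such that, for all small $\eps>0$ and every finite sequence $I^0,\dots,I^N\in[0,1]$, there are $p\in X$ and $0=n_0<\dots<n_N$ with $|I(f_\eps^{n_k}p)-I^k|<M\eps$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CGMM} the point $x$ is taken in a homoclinic channel $\Gamma$ with scattering map $\sigma$, and $z'=f_0^m(\sigma(z))$. By the definition of a channel, $W^u(\Lambda_0)$ and $W^s(\Lambda_0)$ meet transversally along $\Gamma$, and within each of them $T_x\Gamma$ is a complement to the fibre. Hence $(x,m)$ is a link, and the three parts above give Theorems 19, 20 and 21 of \cite{CGMM}. Theorem 12 there assumes such a pair with \eqref{eq:key} for every $z\in\Lambda_0$. As $f_0$-links preserve $I$, it is the case $S=\Lambda_0\cap\{0\le I\le1\}$ of part 1.
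\end{remark}

To gain strictly more than $1$ we prolong a strip $S$ to the open set
\[
\hat S=\{(I,\theta):\ -1<I<2,\ (\min\{1,\max\{0,I\}\},\theta)\in S\},
\]
and we write $\hat S_\eta=\hat S\cap\{-\eta<I<1+\eta\}$. Every point of $\hat S_\eta$ is within $\eta$ of $S$.

\begin{lemma}\label{lem:gain}
If $S$ is rising, there are $c,M,\eta>0$ such that for small $\eps>0$ every $z\in\hat S_\eta$ has an $f_\eps$-link to some $z'\in\hat S$ with
\begin{equation}\label{eq:gain}
c\eps<I(z')-I(z)<M\eps .
\end{equation}
If $S$ is falling, the same holds for $I(z)-I(z')$.
\end{lemma}

\begin{proof}
For any $f_\eps$-link, summing \eqref{eq:step} along the orbits of $x$, $z$ and $z'$ gives $I(z')-I(z)=\eps\Delta$ modulo $2\pi$, where
\[
\Delta=\sum_{j<0}\big[G(f_\eps^jx)-G(f_\eps^jz)\big]+\sum_{j=0}^{m-1}G(f_\eps^jx)+\sum_{j\ge0}\big[G(f_\eps^{m+j}x)-G(f_\eps^jz')\big].
\]
Take $\eps=0$ and the link given at a point $z_*\in\overline S$. By \eqref{eq:constants} the two series are at most $L_gC\lambda/(1-\lambda)$ and $L_gC/(1-\lambda)$ in absolute value. So $\Delta>0$ by \eqref{eq:key}.

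By transversality this link continues, with the same $m$, to all $(\eps,z)$ near $(0,z_*)$, and $x$ and $z'$ vary continuously. The terms of the series are $O(\nu^{|j|})$ uniformly, by Theorem \ref{th:nhim}, so $\Delta$ is continuous too. Thus on a neighbourhood of $(0,z_*)$ we have $z'\in\hat S$, and $\Delta$ lies between two positive constants. Finitely many such neighbourhoods cover $\{0\}\times\overline S$, and they cover $[0,\eta]\times\hat S_\eta$ if $\eta$ is small. For a falling strip change the signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix a small $\eps>0$. We construct open sets $X=V_0\supset V_1\supset\cdots$ and recurrent points $z_i\in E(V_i)$, starting from any recurrent $z_0$. Given $V_i$ and $z_i$, let $B_i$ be the open $\eps$-ball around $z_i$. Lemma \ref{lem:open}(2) gives a time $t_i$, larger than the earlier ones, such that
\[
z_i\in E(V_{i+1}),\qquad V_{i+1}:=V_i\cap f_\eps^{-t_i}(B_i).
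\]
Now choose a point $z'$ which is either the end of a link from $z_i$ or an iterate of $z_i$. It belongs to the open set $E(V_{i+1})$, by Lemma \ref{lem:open}(1) or by invariance. We may therefore take a recurrent $z_{i+1}\in E(V_{i+1})$ as close to $z'$ as we like. The set $V_{i+1}$ is not empty, and the orbit of any of its points visits $B_0,\dots,B_i$ in this order. It remains to make the choices.

For part 1, start with $z_0\in\hat S_\eta$ such that $I(z_0)<-\eta/2$. Use the links of Lemma \ref{lem:gain}, taking $z_{i+1}$ so close to $z'$ that it lies in $\hat S$ and \eqref{eq:gain} holds for the pair $z_i,z_{i+1}$. After finitely many steps $I(z_i)>1+\eta/2$, and we stop. Along the resulting orbit $I$ increases by more than $1+\eta-2\eps>1$. Part 2 is symmetric.

For part 3, take constants that serve both strips. By compactness, after decreasing $\eta$, every $z\in\hat S^\pm_\eta$ has an iterate $f_\eps^nz\in\hat S^\mp$ with $|n|$ bounded independently of $z$ and of small $\eps$. After increasing $M$, this passage changes $I$ by less than $M\eps$. Climb in $\hat S^+$ as above until $I>1+\eta/2$, pass to $\hat S^-$, descend until $I<-\eta/2$, pass to $\hat S^+$, and repeat. If $4M\eps<\eta$, the action stays in $(-\eta,1+\eta)$, so every step is available, and every ascent runs from below $0$ to above $1$. Make $N+1$ ascents, numbered from $0$. The $k$-th contains a point $z_i$ with $|I(z_i)-I^k|<M\eps$. This proves the claim with the constant $M+1$.
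\end{proof}

\section{Example of drift}\label{sec:example}

\subsection{The generalized standard map}

From now on $f_\eps$ is the map \eqref{eq:example}. Nothing from Sections \ref{sec:prel} and \ref{sec:main} is used.

\begin{theorem}\label{th:example}
For every $\delta\in(0,\pi/2)$ there are $\eps_0,T>0$ such that for each $\eps\in(0,\eps_0)$ there is a point $p$ with the following property. For every finite or infinite sequence $I^0,I^1,\ldots\in[\delta,\pi-\delta]$ there are times $0\le n_0<n_1<\cdots$ with
\[
|I(f_\eps^{n_l}p)-I^l|<\eps,\qquad n_{l+1}-n_l\le T/\eps .
\]
\end{theorem}

\begin{remark}
Taking $\delta=1/10$ gives Theorem 25 of \cite{CGMM}, with the constant $M$ there equal to $1$. Since $f_\eps$ commutes with $p\mapsto-p$, the statement also holds on $[\pi+\delta,2\pi-\delta]$. The order $1/\eps$ is optimal, because $|\bar I-I|\le\eps$. Like \cite{CGMM}, we make no claim about crossing $I=0$ or $I=\pi$.
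\end{remark}

Put $w=x-y$ and $h(x)=2x+4\sin x$. For $b\in\{-1,0,1\}$ define $F_b(x,w,\theta,I)=(\bar x,\bar w,\bar\theta,\bar I)$ on $\R^4$ by
\begin{equation}\label{eq:F}
\bar x=h(x)-w-2\pi b+\eps\cos x\sin\theta,\quad \bar w=x,\quad \bar\theta=\theta+\bar I,\quad \bar I=I+\eps\sin x\cos\theta .
\end{equation}
With all variables taken modulo $2\pi$, each $F_b$ is $f_\eps$. So applying these maps in any order produces the angles and actions of a true orbit of $f_\eps$.

\subsection{Arcs and the corrected action}

Let $J_b=[b-0.3,\,b+0.3]$. An \emph{$(a,b)$-arc} is the graph of a $C^1$ function $x\mapsto(w,\theta,I)$ on $J_b$ with
\[
w\in J_a,\qquad |w'|\le\tfrac12,\qquad |\theta'|,\,|I'|\le2\eps .
\]
A \emph{word} is a string $0,\dots,0,1,-1$ with at least one zero.

\begin{lemma}\label{lem:arc}
Let $\eps\le0.05$ and let $a,b,c$ be consecutive symbols in a concatenation of words. Then the image of an $(a,b)$-arc under $F_b$ contains a $(b,c)$-arc.
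\end{lemma}

\begin{proof}
From $t-t^3/6\le\sin t\le t$ for $t\ge0$, and $\cos1.3>\sin0.27$, we get
\[
h(0.3)>1.7,\qquad h(0.7)\le4.2,\qquad h(1.3)>6,\qquad h'>3.05\ \text{ on }[-1.3,1.3].
\]
Either $b=0$ and $|a+c|\le1$, or $b=\pm1$ and $a+c=-b$. Since $h$ is odd, in each case
\[
h(J_b)\supset 2\pi b+a+c+[-0.7,0.7].
\]
As $|w-a|\le0.3$, the values of $\bar x$ at the two ends of the arc lie on opposite sides of $J_c$.

Along the arc, the derivatives of $\cos x\sin\theta$ and $\sin x\cos\theta$ are bounded by $|\sin x\sin\theta|+|\cos x\cos\theta|\le1$. Hence
\[
\bar x'\ge3.05-\tfrac12-\eps\ge\tfrac52,\qquad \bar w'=1,\qquad |\bar I'|\le3\eps,\qquad|\bar\theta'|\le5\eps .
\]
So the image contains a graph over $J_c$, with $\bar w\in J_b$, and division by $\bar x'$ gives the required slopes.
\end{proof}

We measure the drift with the corrected action
\[
H=6I-2\sin I-\eps Q,\qquad Q=x\cos(\theta-I)-w\cos\theta .
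\]
For $|x|\le1.3$, formula \eqref{eq:F} gives
\begin{align*}
Q\circ F_b-Q&=(\bar x+w-2x\cos I)\cos\theta+O(\eps)\\
&=\big(4\sin x+(2-2\cos I)x-2\pi b\big)\cos\theta+O(\eps),
\end{align*}
while $6I-2\sin I$ changes by $\eps(6-2\cos I)\sin x\cos\theta+O(\eps^2)$. Therefore
\begin{equation}\label{eq:H}
H\circ F_b-H=\eps\Big(2\pi b-4\sin^2\tfrac I2\,(x-\sin x)\Big)\cos\theta+O(\eps^2).
\end{equation}
The position $x$ enters only through the cubically small term $x-\sin x$. This is why it is enough to know $x$ to within $0.3$.

\subsection{Proof of Theorem \ref{th:example}}

Below, the constants in $O(\cdot)$ and the required smallness of $\eps$ depend only on $\delta$.

\begin{lemma}\label{lem:word}
Let $\gamma$ be a $(-1,0)$-arc containing a point with $I\in[\delta/2,\pi-\delta/2]$, and choose a sign $\pm$. There are an integer $k\ge1$ with $k=O(1)$, and a subarc of $\gamma$ which $\Phi=F_{-1}\circ F_1\circ F_0^k$ maps onto a $(-1,0)$-arc, such that on this subarc
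\[
\pm(H\circ\Phi-H)\ge\eps\sin(\delta/4).
\]
\end{lemma}

\begin{proof}
Let $\theta_*,I_*$ be the angle and action of the given point. The set $\{\varphi\in\T:\pm\sin\varphi\ge\frac12\}$ is an interval of length $2\pi/3$. Rotation by $I_*$ (if $I_*\le2\pi/3$) or by $2I_*$ (otherwise) moves points by a distance between $\delta/2$ and $2\pi/3$, so its orbits cannot jump over this interval. Hence there is $k\ge1$, $k=O(1)$, with
\[
\pm\sin\varphi\ge\tfrac12,\qquad\varphi=\theta_*+(k+\tfrac12)I_* .
\]
Apply Lemma \ref{lem:arc} along the word with $k$ zeros. We obtain a subarc mapped by $\Phi$ onto a $(-1,0)$-arc. The successive images of any of its points satisfy
\[
x_0,\dots,x_{k-1}\in J_0,\quad x_k\in J_1,\quad x_{k+1}\in J_{-1},\qquad I_n=I_*+O(\eps),\quad\theta_n=\theta_*+nI_*+O(\eps).
\]
Put $x_{-1}=w_0\in J_{-1}$. For $0\le n<k$ we have $3|x_n|\le|h(x_n)|\le|x_{n-1}|+|x_{n+1}|+\eps$. Adding these inequalities gives $\sum_{n=0}^{k-1}|x_n|\le2.6+k\eps\le3$, and so
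\[
\sum_{n=0}^{k+1}|x_n-\sin x_n|\le\frac16\sum_{n=0}^{k+1}|x_n|^3\le\frac{3\cdot0.3^2+2\cdot1.3^3}{6}<1 .
\]
Let $\rho=\sin(I_*/2)$, so that $\sin(\delta/4)\le\rho\le1$ and $\cos\theta_k-\cos\theta_{k+1}=2\rho\sin\varphi+O(\eps)$. Summing \eqref{eq:H} over the word, we find
\[
\pm\frac{H\circ\Phi-H}{\eps}\ge2\pi\rho-4\rho^2-O(\eps)\ge2\rho-O(\eps)\ge\sin(\delta/4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Start from the $(-1,0)$-arc $\gamma_0$ on which $(w,\theta,I)=(-1,0,\pi/2)$, and produce arcs $\gamma_1,\gamma_2,\dots$ by Lemma \ref{lem:word}. Use the sign $+$ until the arc lies in $\{I>\pi-\delta\}$, then the sign $-$ until it lies in $\{I<\delta\}$, and so on.

The action varies by $O(\eps)$ on each arc and from one arc to the next, so a phase overshoots its target by $O(\eps)$ at most. On the arcs $H=6I-2\sin I+O(\eps)$, and $6I-2\sin I$ has derivative at least $4$. Since $H$ moves in the chosen direction, $I$ never falls more than $O(\eps)$ behind its value at the start of the phase. Thus all arcs stay in $\{\delta/2\le I\le\pi-\delta/2\}$ and the lemma always applies. Each word moves $H$ by at least $\eps\sin(\delta/4)$, so each phase ends after $O(1/\eps)$ iterates.

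The preimages of the arcs $\gamma_j$ in $\gamma_0$ are nested, compact and nonempty. Let $p$ be a common point. Its action crosses $[\delta,\pi-\delta]$ up and down forever, taking $O(1/\eps)$ iterates for each crossing. It moves in steps of at most $\eps$, so during the $l$-th complete upward crossing it comes within $\eps/2$ of $I^l$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:incl}}

This is the usual cone argument. We use the adapted metric, with $E^s$ orthogonal to $E^{cu}=E^u\oplus T\Lambda$, and extend both bundles continuously to a neighbourhood $\mathcal N$ of $\Lambda$. By \eqref{eq:rates}, if $\kappa>0$ and then $\mathcal N$ are small, $Df^{-1}$ preserves the cones $\{|v^{cu}|\le\kappa|v^s|\}$ within $\mathcal N$ and stretches their vectors by at least $\nu^{-1}$. Put $x_n=f^{-n}x$, and let $A$ be the closure of $\bigcup_{n\ge0}f^{-n}(D)$.

By transversality, for large $n$ the tangent space of $f^{-n}(D)$ at $x_n$ is the graph of a linear map $L_n:E^s_{x_n}\to T_{x_n}W^u(\Lambda)$. The bundle $TW^u(\Lambda)$ is invariant and approaches $E^{cu}$ along $x_n$. So in this splitting $Df^{-1}(x_n)$ is block triangular, with off-diagonal block tending to zero. Then \eqref{eq:rates} gives $\|L_{n+1}\|\le\tau\|L_n\|+o(1)$ for some $\tau<1$, whence $L_n\to0$.

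Fix a small $r>0$. For a large $n_0$, take a small disc $D_{n_0}\subset f^{-n_0}(D)$ around $x_{n_0}$ which is tangent to the cones. For $n\ge n_0$ let $D_{n+1}$ consist of the points joined to $x_{n+1}$ by a path of length at most $r$ in $f^{-1}(D_n)$. By induction each $D_n$ lies in $\mathcal N$ and is tangent to the cones, and $f:D_{n+1}\to D_n$ multiplies lengths by at most $\nu$. It follows that for large $n$ the boundary of $D_n$ is at intrinsic distance $r$ from $x_n$, and that
\begin{equation}\label{eq:contract}
\operatorname{dist}(f^jp,f^jx_n)\le r\nu^j\qquad\text{for }p\in D_n,\quad0\le j\le n-n_0 .
\end{equation}

Let $\zeta=f^iz$ with $i\ge0$. Since $z$ is recurrent and $x\in W^u(z)$, a subsequence of $x_n$ tends to $\zeta$. As $\kappa$ and $r$ are small, the corresponding $D_n$ eventually contain $1$-Lipschitz graphs over the ball of radius $r/4$ in $E^s_\zeta$. By the Arzel\`a--Ascoli theorem a subsequence of these converges to a graph contained in $A$. By \eqref{eq:contract} and Theorem \ref{th:nhim}(3), the limit lies in $W^s_\loc(\zeta)$. This fibre is itself a graph over $E^s_\zeta$, so $A$ contains the whole part of it over the ball.

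Finally, if $p\in W^s(z)$, then $f^ip$ belongs to that part of $W^s_\loc(f^iz)$ for large $i$. Hence $p\in f^{-i}(A)\subset A$. \qed

\end{document}
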